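# Ordering thresholds beyond percolation in mixed cyanide crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilute compressible random field Ising model of mixed cyanide crystals is studied in three dimensions, with no mean field approximation. Its ordering threshold has been identified with the percolation threshold $p_c$ of the free cyanides. We prove that on the fcc lattice it is strictly higher, for every mixture. For coordination number $c$, with $\alpha$ cyanides frozen per halogen, the critical density of free cyanides is $p_c\,[1+\sqrt{c\alpha/(1+\alpha)}\,]$ up to absolute constant factors. Moreover, an arbitrarily weak compressibility combines with finite random fields to produce first order volume transitions at every dilution. Their number diverges as $T\to0$.

## 1 Introduction

In the crystals $X(CN)_xY_{1-x}$, a halogen $Y$ replaces part of the cyanides of an alkali cyanide $XCN$. Ferroelastic order is lost below a concentration $x_c$ which depends on the mixture [1]. It lies well above the site percolation threshold $p_c\simeq0.2$ of the fcc sublattice.

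Galam [2, 3] explained this by letting each halogen trap $\alpha$ cyanides. Percolation of the remaining free cyanides gave

$$x_c=\frac{p_c+\alpha}{1+\alpha}.\tag{1}$$

He then described trapping by diluted random fields in a compressible Ising Hamiltonian. Its mean field free energy was examined in two limits, without trapping and without compressibility. In the resulting picture the effect of compressibility fades with dilution (see also [4]). Random fields keep the transition first order at $x_c$ when $\alpha>2.09$, and no transition survives below $x_c$. However, Eq. (1) was not derived from the Hamiltonian, and the two mechanisms were not treated together.

Other work leaves these points open. Without fields, the dilute ferromagnet orders down to the percolation threshold [5]. Without dilution, order survives weak independent fields [6, 7] and is destroyed by strong ones [8]. The vicinity of $p_c$ in a random field has been explored by series and scaling arguments [9].

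In this letter both mechanisms are kept and the lattice Hamiltonian is treated rigorously. Equation (1) is shown to be a strict lower bound. The true threshold is determined up to constant factors for every interaction range. First order transitions are found on both sides of it.

## 2 An Ising-like model

We keep the ingredients of [2] and leave the interaction range free.

- The sites are the points of $\mathbb Z^3$ with even coordinate sum. Two distinct sites are neighbors if their distance is at most $R\ge\sqrt2$. Each site has $c$ neighbors. The case of [2] is $R=\sqrt2$, $c=12$.

- Sites are independent, as in the calculation of [2]. A site holds a cyanide ($\epsilon_i=1$, spin $S_i=\pm1$) with probability $x$, and otherwise a halogen ($\epsilon_i=0$). Trapped cyanides have density $x_t=\min\{x,\alpha(1-x)\}$ and free ones $x_f=x-x_t$. Above $x_d=\alpha/(1+\alpha)$,
$$x=\frac{x_f+\alpha}{1+\alpha},\qquad x_t=x_d(1-x_f).\tag{2}$$

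- A trapped cyanide feels a field $h\tau_i$, with $\tau_i=\pm1$ equally likely. Elsewhere $\tau_i=0$. The value $h=\infty$ means that $S_i=\tau_i$ on trapped sites. This is the complete trapping on which Eq. (1) rests.

An overline denotes the disorder average, and $\beta=1/k_BT$.

## 3 The Hamiltonian

On $N$ sites,

$$H=-GU-\frac ENU^2-h\sum_i\tau_iS_i,\qquad U=\sum_{\langle i,j\rangle}\epsilon_i\epsilon_jS_iS_j,\tag{3}$$

with the last term of $H$ dropped for $h=\infty$. We assume $0\le cE<G$, which is compatible with the requirement $cE>G/3$ of [2].

Add a term $-B\sum_i\epsilon_iS_i$ and set $\psi=\lim N^{-1}k_BT\ln Z$. The order parameter $m$ is the right derivative of $\psi$ at $B=0$. Let $\phi(J,B)$ and $m_0(J)$ be the same quantities for the rigid model, which has $E=0$ and coupling $J$. For $E>0$, writing $e^{\beta EU^2/N}$ as a Gaussian integral and using Laplace's method gives

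$$\psi=\max_J\Big[\phi(J,B)-\frac{(J-G)^2}{4E}\Big].\tag{4}$$

This is Domb's description [10], in which $J$ is linear in the volume and pressure shifts $G$. Since $|U|\le cN/2$, every maximizer obeys $|J-G|\le cE$. In particular $0<J<2G$.

The value of $m$ lies between the extreme values of $m_0(J)$ over the maximizers at $B=0$. The lower bound follows by keeping $J$ fixed. For the upper bound, let $J_B$ be a maximizer in field $B$. For $0<B<B'$, convexity gives

$$\frac{\psi(B)-\psi(0)}{B}\le\frac{\phi(J_B,B')-\phi(J_B,0)}{B'}.$$

Let $B\to0$ along a sequence for which $J_B$ converges, and then let $B'\to0$.

It is therefore enough to study $m_0(J)$ for $|J-G|\le cE$. We use the standard identity [11]

$$m_0=\overline{\epsilon_0\langle S_0\rangle^+}=\tfrac12\,\overline{\epsilon_0\big(\langle S_0\rangle^+-\langle S_0\rangle^-\big)},\tag{5}$$

where $\pm$ label the infinite volume states with $\pm$ boundary conditions.

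Let $x_c^-$ be the infimum of the $x$ for which $m>0$ at some $T>0$. Let $x_c^+$ be the least value above which $m>0$ at all low enough $T>0$. Every bound below holds for both, so we write $x_c$ for either. For $h=\infty$ we define the critical density $p^*$ of free cyanides by

$$x_c=\frac{p^*+\alpha}{1+\alpha}.$$

Equation (1) asserts that $p^*=p_c$. We prove three results.

**(A)** *Let $c=12$ and $\alpha>0$. For $h=\infty$ one has $p_c<p^*<1$. For every finite $h>0$ one has $x_c>p_c$.*

**(B)** *Let $h=\infty$. There is an absolute constant $C$ such that, for every range $R$ and every $\alpha\ge0$,*

$$\frac1C\Big(\frac1c+\sqrt{\frac{x_d}{c}}\Big)\le p^*\le C\Big(\frac1c+\sqrt{\frac{x_d}{c}}\Big).\tag{6}$$

**(C)** *Let $c=12$, $\alpha>0$, $E>0$, $0<h<\infty$ and $0<x<1$. Take any interval $[G_1,G_2]$ with $G_2>G_1>\max(12E,h/10)$. At every low enough $T>0$ it contains a value of $G$ at which $\partial\psi/\partial G$ jumps.*

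Order requires the free cyanides to percolate. Hence Eq. (6) at $\alpha=0$, together with $p_c\ge1/c$, shows that $p_c$ is of order $1/c$. The ratio $p^*/p_c$ is thus of order $1+\sqrt{cx_d}$.

## 4 A percolation approach at all temperatures

We start with the lower bounds in (A). Here $c=12$, distances are counted in bonds, and constants may depend on $\alpha$ and $h/G$. Call a site *active* if its spin can move. Active sites have density $p=x_f$ for $h=\infty$, and $p=x$ for finite $h$.

**Locks.** Certain active sites obstruct the propagation of order. We call them *locks*, and attach to each a set of $2n+1$ sites, its *chain*.

- For $h=\infty$, a lock is a free site with two free neighbors and ten neighbors with $\tau=+1$. Here $n=0$ and the chain is the site itself.
- For finite $h$, fix an integer $n\ge2G/h$. A lock is the middle of a path of $2n+3$ sites, with $\tau=-1$ at both ends and $\tau=+1$ on the inner sites. The inner sites form the chain. Each must have no active neighbor other than its two neighbors along the path.

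Distinct locks have disjoint chains, since for finite $h$ a chain is a whole connected component of $\{\tau=+1\}$.

Whatever the spins outside its chain, a lock is $+$ with probability at least $1/2$. For $h=\infty$ its local field is at least $8J$. For finite $h$, sum out the chain from either end. A site in a field $y$ passes to the next site the field

$$k_BT\,\mathrm{artanh}(\tanh\beta J\,\tanh\beta y)\ge\min(y,0).$$

The field entering the chain is at least $-J$, each site adds $h$, and $nh\ge J$. The lock therefore receives a nonnegative field from both sides.

**Coupling.** Mark each site independently with probability $s$. A site is *open* if it is active and is not a marked lock. Let $\theta_L(p,s)$ be the probability of an open path from the origin to distance $L$. Then, at every temperature,

$$m_0\le\theta_L(p,1/2).\tag{7}$$

This follows by disagreement percolation [12]. Take a ball of radius $L+2n+2$, and count only locks whose chains lie inside it. Draw the spins of the $+$ and $-$ systems one at a time from their conditional laws. Use one uniform variable per site, common to both systems, with small values giving $+$. Mark the site if this variable is at most $1/2$.

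At each step, draw an active site adjacent to the exterior or to an open site already drawn. If it belongs to a chain, draw the lock of that chain first. A marked lock is then $+$ in both systems. When the procedure stops, the undrawn spins have the same boundary conditions in both systems, and can be drawn identically. Any disagreement is thus joined to the exterior by open sites. With Eq. (5) this gives Eq. (7).

**Shift of the threshold.** We use the method of Aizenman and Grimmett [13]. Vary $p$ while fixing the law of a site given that it is active, and given that it is inactive. We claim that for $p$ near $p_c$, $1/4\le s\le1/2$ and $L\ge2n+2$,

$$|\partial_p\theta_L|\le-C\,\partial_s\theta_L.\tag{8}$$

By Russo's formula, $|\partial_p\theta_L|$ is at most the mean number of sites whose activity is pivotal. Likewise $-\partial_s\theta_L$ is the mean number of pivotal marks. Suppose that the activity of $v$ is pivotal, and let $D$ be the ball of radius $3n+4$ around $v$. We create a pivotal mark by changing only sites of $D$.

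Put $v$ in the state for which the connection fails, and erase the marks of $D$ one by one. If the connection appears, we have found a pivotal mark. Otherwise, with $D$ unmarked and $v$ active, the connection exists and every open path realizing it passes through $v$.

Choose a shortest such path. Two of its sites are neighbors only if they are consecutive. Take a segment of $2n+3$ consecutive sites containing $v$, and make all their neighbors off the path inactive. Now choose the signs $\tau$ so that the middle site $v'$ of the segment is a lock.

These changes create or destroy locks only inside $D$, where there are no marks. So the path stays open and no new site is opened. Every connection still passes through $v$, and must now follow the whole segment. The mark of $v'$ is therefore pivotal. We have changed boundedly many variables, to values whose probabilities are bounded below. This proves Eq. (8).

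Integrating Eq. (8) along a straight line gives $\theta_L(p,1/2)\le\theta_L(p-2\delta_0,1/4)$, with $\delta_0=1/16C$. For $p\le p_c+\delta_0$ the right side tends to zero as $L\to\infty$. Hence $m_0=0$, which proves the lower bounds in (A). The bound $p^*<1$ is proved in Section 5.3.

## 5 The complete trapping case ($h=\infty$)

The form of Eq. (6) is easy to guess. A free cyanide feels an ordering field of order $cx_fJ$ and a random field of order $\sqrt{cx_t}\,J$. However, nearby sites share most of their trapped neighbors. Their random fields are strongly correlated, so the criteria of [6–8] do not apply.

In this section $C$ denotes absolute constants which may change from line to line. Assume first $R\ge7$. Cut the lattice into cubic *blocks* of side $\ell=2\lfloor R/7\rfloor$, each with $\nu=\ell^3/2$ sites. Blocks are indexed by $\mathbb Z^3$ with the maximum norm, and are adjacent when at distance 1.

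Since $2\sqrt3\,\ell\le R\le7\ell$, sites in equal or adjacent blocks are always neighbors. Conversely, neighbors lie in blocks at distance at most 7. Thus $\nu\le c\le15^3\nu$. We write $n_b$ and $t_b$ for the numbers of free and trapped sites in block $b$.

### 5.1 The disordered side

We show that $m_0=0$ at all temperatures if

$$x_f<435^{-3}\sqrt{x_t/c}.\tag{9}$$

The proof combines the surface tension bounds of [11, 14] with a recursion that removes one region at a time, in the spirit of [15].

Take a large cube $\Lambda$ of blocks and fix the disorder outside it. Changing the boundary condition from $-$ to $+$ adds a field $w\ge0$, supported within 7 blocks of the exterior.

For a union of blocks $V\subset\Lambda$, let $F_V(g)$ be $k_BT$ times the logarithm of the partition function of $V$ alone, with extra fields $g_i$ on its free sites. Set

$$\Phi_V(g)=F_V(g+w)-F_V(g).$$

Its derivative in $g_i$ is $\langle S_i\rangle_{g+w}-\langle S_i\rangle_g$, which is nonnegative by the FKG inequality. So $\Phi_V$ increases with every field. For a block $b\subset V$ define

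$$q(V,b)=\sup_g\ \overline{\Phi_V(g+2J\mathbf 1_b)-\Phi_V(g)}\ \le\ 4J\nu,$$

where $g$ is deterministic and the average is over the disorder in $V$.

Let $I$ be the part of $V$ within distance 7 of $b$, and suppose $w=0$ on $I$. Fix all the disorder except the $t=t_b$ signs in $b$. These signs act only on $I$. Sending the fields on $I$ to $\pm\infty$ gives the limits

$$\Phi^\pm=\Phi_{V\setminus I}(g+g'\pm Ja).$$

Here $a_i$ counts the free neighbors of $i$ in $I$, and $g'$ is the field of the trapped sites of $I$. The limits do not depend on the signs in $b$. They bound $\Phi_V$ from above and below, whatever the fields on $I$.

Let $\varphi_j$ be the mean of $\Phi_V(g)$ over the choices of signs with $j$ plus signs, and put $\varphi_{t+1}=\Phi^+$. Turning one sign from $-$ to $+$ adds $2J$ to the field of every free site of $b$, and lowers no field. The corresponding mean of $\Phi_V(g+2J\mathbf 1_b)$ is therefore at most $\varphi_{j+1}$. Averaged over the signs, the increment is at most

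$$\sum_{j=0}^t2^{-t}\binom tj(\varphi_{j+1}-\varphi_j)\le\frac{\Phi^+-\Phi^-}{\sqrt{t+1}},\tag{10}$$

because the $\varphi_j$ increase and $2^{-t}\binom tj\le(t+1)^{-1/2}$.

Let $N_I$ be the number of free sites in $I$. The function $a$ is at most $N_I$, and vanishes beyond distance 14 from $b$. So the change of fields from $\Phi^-$ to $\Phi^+$ is dominated by at most $29^3N_I$ successive increments $2J\mathbf 1_{b'}$. Given the disorder in $I$, the fields involved are deterministic. Each increment thus has mean at most $q(V\setminus I,b')$.

A binomial variable with $\nu-1$ trials and parameter $x_t$ satisfies $\overline{1/(t+1)}\le1/\nu x_t$. Conditioning on each site of $I$ being free, and using Jensen's inequality, we get

$$\overline{N_I/\sqrt{t+1}}\le15^3x_f\sqrt{\nu/x_t}.$$

Altogether,

$$q(V,b)\le\kappa\max_{b'}q(V\setminus I,b'),\qquad\kappa=435^3x_f\sqrt{\nu/x_t},\tag{11}$$

where $b'$ runs over the blocks of $V\setminus I$ within distance 14 of $b$. If there are none, the maximum is zero.

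Under Eq. (9), $\kappa<1$. Starting from the central block $b$, Eq. (11) can be iterated a number of times proportional to the side of $\Lambda$. Hence $q(\Lambda,b)\to0$, uniformly in the outside disorder. It follows that

$$\int_0^{2J}ds\sum_{i\in b}\overline{\epsilon_i\big(\langle S_i\rangle_s^+-\langle S_i\rangle_s^-\big)}=0,$$

where the subscript denotes an extra field $s$ on $b$. For some $s$, the two states then have equal magnetizations on $b$ almost surely. Being stochastically ordered, they have the same law on $b$. Removing the field $s$ reweights both laws by the same factor. Thus $m_0=0$.

For any range, $m_0$ also vanishes when $x_f<1/c$, since free sites do not percolate. If $0<x_f\le1/2$ then $x_t\ge x_d/2$ by Eq. (2). This proves the lower bound in Eq. (6). For $R<7$, $c$ is bounded and the term $1/c$ suffices.

### 5.2 The ordered side

We now show that $m_0>0$ at low temperature if

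$$x_f\ge K\big(1/c+\sqrt{x_t/c}\big),\tag{12}$$

where $K$ is a large absolute constant. Following Ding and Zhuang [7], we reverse spins and quenched signs together inside a contour. The estimates must here be uniform in the range.

**Contours.** Put $k=\nu x_f$ and $\delta=10^{-5}$. Take $+$ boundary conditions outside $\Lambda$.

- A block is *regular* if $k/2\le n_b\le2k$.
- It is *pure* $\pm$ if it is regular and at most $\delta k$ of its free spins are $\mp$. Blocks outside $\Lambda$ are declared pure $+$.
- It is a *defect* unless it and its 26 adjacent blocks are pure with one sign.

A *contour* $\Gamma$ is a connected component of the set of blocks within distance 14 of a defect. The components of its complement are its *regions*. Let $\partial\Gamma$ be the set of outside blocks adjacent to $\Gamma$. All blocks within distance 14 of a given block of $\partial\Gamma$ are pure with one sign.

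If a finite set and its complement are both connected, then its inner and outer boundaries are connected [16]. The above sign is therefore constant along the boundary of each region, and we call it the label of the region.

Suppose the central block is not pure $+$. The infinite component of the complement of all contours is pure $+$. By the same connectivity property, a single contour $\Gamma$ separates the central block from it. Thus $\Gamma$ contains or surrounds the central block, and its infinite region has label $+$.

Let $n=|\Gamma|$ and let $A$ be the union of the regions labeled $-$. Then $A\subset\Lambda$, since otherwise a path to infinity outside $\Lambda$ would leave $A$ through a pure $+$ block.

**Removing a contour.** We modify the free spins in two steps.

First, within distance 7 of $\partial\Gamma$, align each spin in turn with the sign of its block. A misaligned spin has at most $15^3\delta k$ misaligned free neighbors, and at least $(1/2-\delta)k$ aligned ones. So the number of broken bonds between free spins decreases.

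Second, set all free spins of $\Gamma$ to $+$ and reverse those of $A$. Bonds inside a region keep their state. A bond leaving a region has both ends within distance 7 of a block of $\partial\Gamma$ in that region. After the first step both ends carry its label, and after the second both are $+$. So no bond is broken, and all bonds inside $\Gamma$ are repaired.

Consider a defect of $\Gamma$ whose 27 blocks are regular. Either one of them is not pure, or two adjacent ones are pure with opposite signs. In both cases they contain at least $\delta k^2/4$ broken bonds, which the first step leaves untouched.

There are at least $n/29^3$ defects in $\Gamma$. An irregular block spoils at most 27 of them, and a bond is counted at most 27 times. The number of broken bonds thus falls by at least

$$k^2(\gamma n-n_{\rm irr}),\qquad\gamma=\frac{\delta}{108\cdot29^3},$$

where $n_{\rm irr}$ counts the irregular blocks of $\Gamma$.

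At the same time we reverse the signs $\tau$ in $A$, and call the result $\tau^A$. Bonds between two trapped sites are constants, and are omitted from the energy. The energy of a free spin in the field of the trapped ones is unchanged, except in the set $\Gamma'$ of blocks within distance 8 of $\Gamma$. In a block $b$ of $\Gamma'$ the total change is at most $2JW_b$, where

$$W_b=\sum_{i\in b,\ i\text{ free}}\ \sum_{b'}\Big|\sum_{j\in b',\ j\text{ neighbor of }i}\tau_j\Big|.$$

Let $N_b$ be the number of free sites within distance 7 of $b$, and define

$$\zeta_b=\frac{t_bN_b^2}{k^4},\qquad\xi_b=\mathbf 1\{b\text{ irregular}\}+\frac{W_b}{k^2}+\zeta_b.$$

The whole operation lowers the energy by at least

$$2Jk^2\Big(\gamma n-\sum_{b\in\Gamma'}\xi_b\Big).\tag{13}$$

**Rare blocks.** Call *animal* a finite connected set of blocks containing the central one. Adding a straight segment to $\Gamma$ gives an animal of at most $2n$ blocks.

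For $\lambda\ge1$, the number of sets of $u$ blocks which fit in some animal of size at most $\lambda u$ is at most

$$(C\lambda^3)^u.\tag{14}$$

Indeed, a walk around a spanning tree lists the $u$ blocks with successive displacements of total length at most $2\lambda u$. There are at most $e^{2u}\big(\sum_{z\in\mathbb Z^3}e^{-|z|/\lambda}\big)^u$ such lists.

Equation (12) gives $k\ge K\sqrt{1+\nu x_t}/C$. In any fixed $L^r$ norm, binomial moments and Khintchine's inequality give, up to constants depending on $r$,

$$N_b\lesssim k,\qquad t_b\lesssim1+\nu x_t,\qquad W_b\lesssim k\sqrt{1+\nu x_t}.$$

A block is irregular with probability at most $4/k$. So every fixed moment of $\xi_b$ tends to zero as $K\to\infty$, uniformly in $R$ and $x_t$.

We deduce a greedy animal bound, of the kind studied in [17]. For any $\eta>0$ and $K$ large enough, with probability at least $0.999$,

$$\sum_{b\in\mathcal S}\xi_b\le\eta|\mathcal S|\quad\text{for every animal }\mathcal S.\tag{15}$$

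To prove it, say that $b$ reaches level $j\ge0$ if $\xi_b>2^j\eta/3$. Equation (15) holds for $\mathcal S$ if, for each $j$, at most $4^{-j}|\mathcal S|$ of its blocks reach level $j$.

Let $M=15^3$. Among any $u$ blocks, at least $u/M$ are congruent modulo 15 and have independent $\xi_b$. By Markov's inequality, the $u$ blocks all reach level $j$ with probability at most $(\varepsilon\,128^{-j})^u$, where

$$\varepsilon^M=(3/\eta)^{7M}\,\overline{\xi_b^{7M}}.$$

By Eq. (14) with $\lambda=4^j$, the failure probability is at most $\sum_{j\ge0}\sum_{u\ge1}(C\varepsilon2^{-j})^u$. This tends to zero as $K\to\infty$.

For small $\eta$, Eqs. (13) and (15) show that the energy falls by at least $\gamma Jk^2n$.

**Change of free energy.** Write $F(\tau)=k_BT\ln Z_\Lambda^+(\tau)$. We show that for small $\eta$, apart from a further event of probability $0.001$, all pairs $(\Gamma,A)$ satisfy

$$F(\tau^A)-F(\tau)\le\tfrac12\gamma Jk^2n.\tag{16}$$

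We use the coarse graining of Fisher, Fröhlich and Spencer [18]. Let $A_j$ be the union of the dyadic cubes, $2^j$ blocks wide, which are at least half filled by $A$. Thus $A_0=A$.

Suppose two such cubes share a face and exactly one lies in $A_j$. Then $A$ fills between $1/4$ and $3/4$ of their union. By the isoperimetric inequality in a box, the union contains at least $4^j/C$ boundary faces of $A$. But $A$ has at most $6n$ boundary faces, each belonging to a block of $\Gamma$. So $A_j$ has at most $Cn4^{-j}$ boundary faces of side $2^j$, each belonging to a cube which meets $\Gamma$. This has three consequences.

- $A_j$ is empty once $4^j>Cn$.
- $A_j$ is determined by its boundary faces. Equation (14), applied to the lattice of cubes, bounds the number of possible $A_j$ by $\sum_{u\le Cn4^{-j}}(Cn^3/u^3)^u\le\exp[C(j+1)n4^{-j}]$.
- $A_j$ and $A_{j+1}$ differ only in cubes of side $2^{j+1}$ which contain a boundary face of $A_j$ in their interior. These cubes meet $\Gamma$. Hence $A_j\triangle A_{j+1}$ lies in an animal of size at most $C2^jn$.

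Now fix the positions of the free and trapped sites. They determine the $\zeta_b$, and we may assume that Eq. (15) holds with $\zeta_b$ in place of $\xi_b$.

The difference $F(\tau^{A_j})-F(\tau^{A_{j+1}})$ changes sign when all signs in $A_j\triangle A_{j+1}$ are reversed. Given the other signs, it therefore has mean zero. Reversing one sign in block $b$ changes it by at most $4JN_b$. By McDiarmid's inequality, it exceeds $z$ with probability at most

$$\exp\Big(-\frac{z^2}{8J^2k^4\sum_{b\in A_j\triangle A_{j+1}}\zeta_b}\Big)\le\exp\Big(-\frac{z^2}{C\eta J^2k^42^jn}\Big).$$

Take $z=\gamma Jk^2n2^{-j/4}/14$. The sum of these values over $j$ is below the right side of Eq. (16). So Eq. (16) fails with probability at most

$$\sum_{n\ge1}\ \sum_{j:\,4^j\le Cn}\exp\Big[C(j+1)n4^{-j}-\frac{\gamma^2}{C\eta}\,n2^{-3j/2}\Big].$$

Here $(j+1)4^{-j}\le C2^{-3j/2}$ and $n2^{-3j/2}\ge n^{1/4}/C$. The sum is therefore below $0.001$ for small $\eta$. We fix $\eta$ in this way, and then $K$.

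**Peierls sum.** Given $(\Gamma,A)$, the modified spins determine the original ones outside $\Gamma'$. When Eqs. (15) and (16) hold, the Gibbs probability of $(\Gamma,A)$ is thus at most

$$2^{17^3\nu n}\,e^{-\beta\gamma Jk^2n}\,\frac{Z_\Lambda^+(\tau^A)}{Z_\Lambda^+(\tau)}\le2^{17^3\nu n}\,e^{-\beta\gamma Jk^2n/2}.$$

By Eq. (14) there are at most $C^n$ pairs of size $n$. At low temperature the sum is below $0.001$, uniformly in $\Lambda$ and in $J\ge G-cE$.

The central block is therefore pure $+$ with averaged probability at least $0.99$. Since $\overline{n_b^2}\le2k^2$, Eq. (5) and the Cauchy–Schwarz inequality give

$$\nu m_0\ge0.99\,(1/2-2\delta)k-\sqrt{0.02}\,k>0.$$

As $x_t\le x_d$, this proves the upper bound in Eq. (6). For $R<7$ that bound follows from $p^*\le1$.

### 5.3 The nearest neighbor case ($c=12$)

Take $\ell=2$ and $k=4$, and call a block regular when its four sites are free. Pure blocks then have uniform spins, and the first step of the contour removal does nothing.

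A defect with 27 regular blocks contains a broken bond, because the sites of these blocks form a connected graph. So Eq. (13) still holds. The variable $\xi_b$ is bounded, and vanishes when all sites within 7 blocks of $b$ are free. Its moments thus tend to zero as $x_f\to1$. The rest of Section 5.2 is unchanged and gives $p^*<1$, which completes (A).

## 6 The compressible case ($E>0$)

We turn to (C), with $c=12$, finite $h$ and $B=0$. Write $\phi_T(J)$ to display the temperature. This function is convex in $J$, and

$$0\le\phi_T-\phi_0\le k_BT\ln2.\tag{17}$$

Level crossings at rational values of $h/J$ are familiar in rigid random field models [19]. Elasticity is also known to turn a level crossing into a first order transition, for instance in a chain in a uniform field [20]. We exhibit a dense set of crossings which is present at every dilution.

**Kinks of the ground state energy.** We claim that $\phi_0'$ jumps at $J=h/r$ for every rational $r\in(0,10]$. Choose an integer $n$ with $rn$ an integer, and put

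$$d_l=\lfloor rl\rfloor-\lfloor r(l-1)\rfloor,\qquad j=\lceil r/2\rceil-1.$$

Then $0\le j\le4$ and $2j\le d_l\le2j+2$. Build a cluster $\mathcal K$ as follows, and surround it with halogens.

- The *spine* consists of the sites $(l,l,0)$, $1\le l\le n$, with $\tau=+1$.
- Add $j$ of the four *rows* $\{(l+1,l,\pm1)\}_{0\le l\le n}$ and $\{(l,l+1,\pm1)\}_{0\le l\le n}$, with $\tau=-1$. A row gives two neighbors to each spine site. A row site touches at most two spine sites.
- At spine site $l$, add $d_l-2j$ of the two *teeth* $\{(l\pm u,l\mp u,0):1\le u\le\lfloor1/r\rfloor+1\}$, with $\tau=-1$. A tooth has exactly one bond to the spine.

At $h=rJ$, all row and tooth spins are $-$ in every ground state. To see this, set them all to $-$, which satisfies every bond among them. Rows occur only if $r>2$, and a reversed row spin gains $2h$ while losing at most $4J<2h$. A tooth which is changed loses at most $2J$. It gains at least $2J+2h$ if it was not uniform, and more than $2J$ if it was all $+$.

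Spine site $l$ therefore sees the field $h-Jd_l$. The partial sums of these fields are $P_l=J(rl-\lfloor rl\rfloor)$, so $0\le P_l<J$ and $P_n=0$. Summing by parts, the spine energy is, up to a constant,

$$\sum_{l<n}\big[J(1-S_lS_{l+1})-P_l(S_l-S_{l+1})\big]\ge0.$$

Both uniform states of the spine are thus ground states. Their values of $U$ differ by $2rn$, so the ground state energy of $\mathcal K$ has a kink at $J=h/r$.

Isolated copies of $\mathcal K$ have a density $\rho>0$ for every $0<x<1$. All other clusters, finite or infinite, add a convex function to $\phi_0$. Hence $\phi_0'$ jumps by at least $\omega=2rn\rho$, as claimed.

**First order transitions.** At $J=0$ the disorder average of $\langle U\rangle$ vanishes. By convexity, $\phi_T$ is nondecreasing for $J\ge0$, and so is its limit $\phi_0$. All maximizers in Eq. (4) therefore satisfy $J\ge G$.

At a maximizer, the convex function $\phi_T$ is touched from above by a parabola. It is thus differentiable there, with

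$$G=J-2E\phi_T'(J).$$

So one value of $J$ cannot be a maximizer for two values of $G$. Adding the two maximality inequalities shows that maximizers are nondecreasing in $G$. Hence at $T=0$ all maximizers for $G_1$ lie strictly below all those for $G_2$. Choose $J_0=h/r$ strictly between these two compact sets, with $r$ rational. Since $J_0>G_1>h/10$, the function $\phi_0$ has a kink at $J_0$.

Whatever $G$, the bracket in Eq. (4) at $T=0$ rises on one side of $J_0$ with slope at least $\omega/2$. Its maximum therefore exceeds its value at $J_0$ by at least

$$\max_{y\ge0}\Big(\frac{\omega y}2-\frac{y^2}{4E}\Big)=\frac{E\omega^2}4.$$

By Eq. (17), $J_0$ is not a maximizer for any $G$ as long as $k_BT\ln2<E\omega^2/4$. Also by Eq. (17), at low $T$ the maximizers for $G_1$ remain below $J_0$ and those for $G_2$ remain above it.

Consider the values of $G$ which have a maximizer below $J_0$, and those which have one above. These two closed nonempty sets cover $[G_1,G_2]$, so they intersect. At a common point $J$ jumps, and so does $\partial\psi/\partial G=(J-G)/2E$. This proves (C).

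Applying (C) to disjoint subintervals shows that the number of transitions in any such interval diverges as $T\to0$. The condition $h<10G$ includes the window $0.55<h/cG<0.65$ singled out in [2].

## 7 Conclusion

Trapped cyanides do more than leave the percolating network, since they also act on the free ones as random fields. This raises the threshold strictly above Eq. (1) on the fcc lattice. As the range grows it becomes the dominant effect, and $x_c$ approaches $x_d$ as $c^{-1/2}$ rather than $c^{-1}$.

Because $x_c=x_d+p^*/(1+\alpha)$, the threshold is insensitive to $p^*$ when $\alpha$ is large. The agreement of Eq. (1) with experiment on such mixtures is therefore only a weak test of the percolation mechanism.

Compressibility does not become inactive upon dilution. Together with finite random fields it yields first order transitions for every mixture, above and below $x_c$. The Table compares these results with those of [2].

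Several points remain open. Our constants are far from sharp and give no new numerical value of $x_c$, and we have not shown that $x_c^-=x_c^+$. The transitions in (C) are volume jumps, mostly very small, and they rely on the discrete field distribution of the model. They do not decide the order of the ferroelastic transition itself at $x_c$. Finally, spatial correlations between halogens and trapped cyanides are neglected here, as in [2].

## References

[1] U. T. Höchli, K. Knorr and A. Loidl, Adv. Phys. **39**, 405 (1990).

[2] S. Galam, *Diluted random fields in mixed cyanide crystals*, Europhys. Lett. **37** (1997), cond-mat/9702133.

[3] S. Galam, J. Non-Cryst. Solids **235–237**, 570 (1998).

[4] Y. Shapir and S. Galam, Physica A **224**, 669 (1996).

[5] J. T. Chayes, L. Chayes and J. Fröhlich, Commun. Math. Phys. **100**, 399 (1985).

[6] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, ibid. **116**, 539 (1988); J. Ding, Y. Liu and A. Xia, arXiv:2209.13998.

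[7] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[8] J. Fröhlich and J. Z. Imbrie, Commun. Math. Phys. **96**, 145 (1984); F. Camia, J. Jiang and C. M. Newman, arXiv:1804.01428.

[9] A. Aharony, A. B. Harris and Y. Meir, Phys. Rev. B **32**, 3203 (1985).

[10] C. Domb, J. Chem. Phys. **25**, 783 (1956).

[11] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[12] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[13] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[14] M. Aizenman and R. Peled, arXiv:1808.08351.

[15] D. Weitz, Proc. 38th ACM Symposium on Theory of Computing, 140 (2006).

[16] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chapter 7 and Appendix B.

[17] J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).

[18] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984); see also J. T. Chalker, J. Phys. C **16**, 6615 (1983).

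[19] R. Bruinsma and G. Aeppli, Phys. Rev. Lett. **50**, 1494 (1983); S. Bastea and P. M. Duxbury, Phys. Rev. E **58**, 4261 (1998).

[20] D. Sivý and J. Strečka, arXiv:2603.06125.

**Table.** Predictions for $\alpha>0$, compared with the results proved for the Hamiltonian (3).

| | Percolation and mean field arguments [2] | This letter |
|---|---|---|
| $p^*$ for $c=12$ | $p_c$ | $p_c<p^*<1$ |
| $p^*/p_c$ for any range | $1$ | of order $1+\sqrt{c\alpha/(1+\alpha)}$ |
| First order transitions | only for $x\ge x_c$ | at every $0<x<1$, for finite $h$, low $T$ and suitable $G$ |
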